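\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\OPT}{OPT}

\title{The Randomized Competitive Ratio of Online Makespan Minimization Exceeds $e/(e-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since 1994, the best lower bound for randomized online makespan minimization on $m\ge4$ identical machines has been $\rho_m=1/(1-(1-1/m)^m)$, which tends to $e/(e-1)<1.582$. We prove that this bound is not tight. Every randomized algorithm has competitive ratio at least $\rho_m+\eps$, for an absolute constant $\eps>0$ and all $m\ge4$, and at least $1.583$ for all large $m$.
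\end{abstract}

\section{Introduction}

Online makespan minimization is the following problem. There are $m$ identical machines, and jobs with positive sizes are revealed one at a time. Each job must be placed irrevocably on one machine before the next is revealed. The load of a machine is the total size of its jobs, and the objective is to minimize the largest load, called the makespan. A randomized algorithm is $c$-competitive if, on every fixed input, its expected makespan is at most $c$ times the optimal one.

Graham~\cite{Gra66} showed that always choosing a least loaded machine is $(2-1/m)$-competitive. Later work on deterministic algorithms includes, for large $m$, an upper bound of $1.9201$~\cite{FW00} and a lower bound of $1.88$~\cite{Rud01}; see~\cite{Jan26,XT26} for recent progress on small $m$. For randomized algorithms, Chen, van Vliet, and Woeginger~\cite{CVW94} and, independently, Sgall~\cite{Sga97} proved the lower bound
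\[
 \rho_m=\frac{1}{1-(1-1/m)^m},
\]
which increases to $e/(e-1)=1.5819\ldots$. This is exactly the optimal ratio for the \emph{preemptive} problem, in which a job may be divided among machines as long as its pieces do not run simultaneously~\cite{CVW95}.

Can randomization take the place of preemption? It can for two machines, where Bartal, Fiat, Karloff, and Vohra~\cite{BFKV95} achieved $\rho_2=4/3$. For three machines, Tich\'y~\cite{Tic04} showed that $\rho_3=27/19$ cannot be achieved. To our knowledge, the question has remained open for every $m\ge4$, and also in the limit $m\to\infty$ (see~\cite{AJ20,CX26} for accounts of the known bounds). On the algorithmic side, Seiden~\cite{Sei00} gave randomized algorithms for small $m$, and Albers~\cite{Alb02} gave a $1.916$-competitive one for all $m$.

We answer the question negatively in all the remaining cases, by a margin that does not vanish as $m$ grows. Thus, among $m\ge2$, the bound $\rho_m$ is tight only for $m=2$. We do not determine the optimal ratio, which for large $m$ now lies between $1.583$ and $1.916$.

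The plan of the proof comes from Panigrahi and Zhang~\cite{PZ26}, who showed that $1-1/e$ is unattainable for online budgeted allocation. They place a short gadget between two phases of the classical hard instance, and use a truncated potential to show that the classical phases cannot recover what the gadget costs. We carry this plan over to scheduling, with the geometric sequence of~\cite{CVW94,Sga97} as the classical instance. The gadget is just a batch of equal jobs. Its analysis differs from that in~\cite{PZ26}, because the loss appears only $m$ jobs after the batch begins.

\begin{theorem}\label{thm:main}
There is a constant $\eps>0$ with the following property. For every $m\ge4$ and every randomized online algorithm on $m$ identical machines, there is a fixed job sequence $\sigma$ with
\[
 \EE[\ALG(\sigma)]\ge(\rho_m+\eps)\cdot\OPT(\sigma).
\]
For all sufficiently large $m$, the factor $\rho_m+\eps$ can be replaced by $1.583$.
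\end{theorem}

For each $m$, the proof uses finitely many inputs. They can be scaled, so allowing an additive constant in the definition of competitiveness does not help.

\section{The Input Distribution}\label{sec:input}

All our inputs are prefixes of one job sequence. An online algorithm does not know where the input will stop. Hence a deterministic algorithm amounts to a \emph{schedule}, that is, an assignment of the whole sequence to machines, and a randomized algorithm amounts to a distribution over schedules.

Write $r=m/(m-1)$ and $\rho=\rho_m=r^m/(r^m-1)$, and let $x_+=\max\{x,0\}$. Suppose that the average load is currently $p_0$. A \emph{geometric run} consists of $m$ further jobs, of sizes $p_j=p_0r^j$ for $1\le j\le m$. Since $mp_{j-1}+p_j=mp_j$, the average load after job $j$ is $p_j$. Also,
\begin{equation}\label{eq:geom}
 \rho\sum_{j=1}^m p_j=mp_m
 \qquad\text{and}\qquad p_j-p_{j-1}=\frac{p_j}{m}.
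\end{equation}
The classical bound comes from stopping at a uniformly random job of one such run. We use two runs, separated by $k$ jobs of size $q$, with two choices of parameters:
\begin{itemize}
\item[(A)] For large $m$, take $k=\lfloor 3m/10\rfloor$ and $q=1$.
\item[(B)] For a fixed $m\ge4$, take $k=3$, with $q=8/9$ if $m\in\{4,5\}$ and $q=1$ if $m\ge6$.
\end{itemize}
In both settings, put $a=1-kq/m$.

\paragraph{First phase.}
This phase opens with tiny equal jobs, called \emph{sand}, of total size $mar^{-m}$. Their size is chosen to divide $1$, $q$, and all the numbers $ar^{j-m}$ and $r^j$ for $0\le j\le m$. This is possible because these numbers are rational. The sand is followed by the geometric run $ar^{1-m},ar^{2-m},\dots,a$. For a given schedule, let $L$ be the makespan after the sand, and let $X_j$ be the makespan after job $j$ of the run.

\paragraph{Middle phase.}
Next come $k$ jobs of size $q$. They raise the average load from $a$ to $1$. Let $H$ be the makespan after the last of them.

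\paragraph{Final phase.}
The sequence ends with the geometric run $r,r^2,\dots,r^m$. Let $Y_j$ be the makespan after job $j$ of this run.

\medskip
The $2m+1$ moments at which $X_1,\dots,X_m,H,Y_1,\dots,Y_m$ are measured are the \emph{checkpoints}. In setting (A), put $h=\lfloor m/40\rfloor$. The distribution $\mathcal D_m$ stops the sequence at a checkpoint chosen with probability proportional to the following weights.
\begin{center}
\begin{tabular}{llc}
\toprule
Makespan & Range & Weight\\
\midrule
$X_j$ & $j\le m-h$ & $5/4$\\
$X_j$ & $j>m-h$ & $1$\\
$H$ & & $h/4$\\
$Y_j$ & $m-k-h<j\le m-k$ & $0$\\
$Y_j$ & $m-k<j\le m-k+h$ & $2$\\
$Y_j$ & all other $j$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

Informally, a nearly $\rho$-competitive algorithm must finish the first phase with almost all loads close to the interval $[L,L+a]$. A middle job lifts such a machine to about $L+q$ or more, so a gap opens in the loads between $L+a$ and $L+q$. After $m-k$ final jobs, the machines below the gap are used up and the makespan jumps, although the optimum does not. The weights $0$ and $2$ detect this jump. The work lies in showing that moving the jump to another time is also costly.

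\section[Proof of Theorem 1]{Proof of Theorem~\ref{thm:main}}

\subsection{Optimal Makespan}

We first check that the middle jobs do not prevent a perfect offline packing.

\begin{lemma}\label{lem:opt}
In both settings, the optimal makespan at every checkpoint equals the average load. It is $ar^{j-m}$ at $X_j$, it is $1$ at $H$, and it is $r^j$ at $Y_j$.
\end{lemma}
\begin{proof}
The average load $C$ is a lower bound, so it suffices to pack the jobs into $m$ machines of capacity $C$.

We begin with the middle and final jobs, if there are any. Suppose $j\ge0$ final jobs have arrived, so that $C=r^j$, and put them on distinct machines. If $j\le m-k$, each middle job gets an empty machine. Otherwise write $j=m-k+d$ with $1\le d\le k$, and note that $k-d$ machines are empty.

In setting (A), we have $r^{m-k}\ge e^{(m-k)/m}\ge e^{0.7}>2$, and so $r^d+1\le C$. Put one middle job on each empty machine, and one with each of the jobs $r,\dots,r^d$.

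In setting (B), we have $r^{m-2}\ge2q$. Indeed, $r^{m-2}$ increases with $m$, equals $16/9$ at $m=4$, and exceeds $2$ at $m=6$. Hence an empty machine can hold two middle jobs, which settles $d=1$. For $d=2$, the third middle job joins the job $r$, since $r+1\le7/3<64/27\le r^{m-1}$. For $d=3$ and $m\ge5$, the middle jobs join $r$, $r^2$, and $r^3$. Here $r^3+1\le r^m$ holds by direct calculation for $m=5,6$, and because $r^3+1<e<r^m$ for $m\ge7$. For $d=3$ and $m=4$, two middle jobs join $r$ and one joins $r^2$. The resulting loads $28/9$ and $8/3$ are below $C=256/81$.

Next, insert the jobs of the first run in decreasing order of size. When a job of size $p$ is due, the unplaced jobs, including this one and the sand, have total size $mp$. This is also the total free capacity, so some machine has room for the job. Finally, every remaining free capacity is a multiple of the size of a sand job, so the sand fits exactly.
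\end{proof}

\subsection{A Potential Function to Bound the Algorithm's Makespan}

Fix a schedule and a geometric run $p_1,\dots,p_m$. Let $Z_0$ be the makespan before the run. After job $j$, let $Z_j$ be the makespan and $\ell_i(j)$ the load of machine $i$. Define the \emph{slack} of the run and its potential by
\[
 S=\sum_{j=1}^m Z_j-mp_m,
 \qquad
 \varphi(j)=\sum_{s=1}^{j}(Z_s-Z_0)-\sum_{i=1}^m\bigl(\ell_i(j)-Z_0\bigr)_+ .
\]
Write $\Delta_j=\varphi(j)-\varphi(j-1)$. The \emph{start} of a job is the load of its machine just before the job is placed. A job is \emph{flush} if its start plus its size equals the makespan just after it is placed.

\begin{lemma}\label{lem:slack}
We have $\Delta_j\ge(Z_j-Z_0-p_j)_+$ for every $j$, and
\begin{equation}\label{eq:slack}
 S=\sum_{j=1}^m\Delta_j+\sum_{i=1}^m\bigl(Z_0-\ell_i(m)\bigr)_+\ \ge\ 0.
\end{equation}
If $\Delta_j=0$ and $Z_j>Z_0$, then job $j$ is flush and its start is at most $Z_0$.
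\end{lemma}
\begin{proof}
If job $j$ has start $x$, then
\[
 \Delta_j=(Z_j-Z_0)-\bigl[(x+p_j-Z_0)_+-(x-Z_0)_+\bigr].
\]
The bracket is at most $p_j$. It is also at most $Z_j-Z_0$, because $Z_j\ge\max\{x+p_j,Z_0\}$. When $Z_j>Z_0$, equality in the second bound requires $x+p_j=Z_j$ and $x\le Z_0$. This proves the first and last claims. For~\eqref{eq:slack}, note that $\varphi(0)=0$ and $\sum_i\ell_i(m)=mp_m$. Therefore $\sum_j\Delta_j=\varphi(m)=S-\sum_i(Z_0-\ell_i(m))_+$.
\end{proof}

The inequality $S\ge0$ is the one behind the classical bound; see Appendix~\ref{app:geom}. We will also need the individual terms of~\eqref{eq:slack}. The slacks of our two runs are
\[
 S_1=\sum_{j=1}^m X_j-ma
 \qquad\text{and}\qquad
 S_2=\sum_{j=1}^m Y_j-mr^m.
\]

\subsection{Bounds for the Three Phases}

Every statement in this subsection holds for each individual schedule. Let $b_i$ be the load of machine $i$ after the first phase, and define
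\[
 E^+=\sum_{j=1}^m(X_j-L-a)_+,
 \qquad
 E^-=\sum_{i=1}^m(L-b_i)_+ .
\]
The slack of the first run bounds the total distance of these loads from $[L,L+a]$.

\begin{lemma}\label{lem:first}
In both settings, $E^++E^-\le S_1$ and $\sum_i(b_i-L-a)_+\le E^+$.
\end{lemma}
\begin{proof}
The first inequality follows from Lemma~\ref{lem:slack}, since all jobs of the first run have size at most $a$. For the second, a machine with $b_i>L+a$ received a job of that run, and its last such job $j$ has $X_j\ge b_i$. Different machines give different indices $j$.
\end{proof}

Until Section~\ref{sec:fixed}, we work in setting (A). Put
\[
 g=1-a=\frac km
 \qquad\text{and}\qquad
 z=H-L-1.
\]
The algorithm could delay the jump by placing two middle jobs on one machine. This typically makes $z$ large, so we bound $z$ in terms of the makespans at checkpoints.

\begin{lemma}\label{lem:middle}
We have
\[
 h\,z_+\le h(H-g)-\sum_{j=m-h+1}^{m}X_j+S_1 .
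\]
\end{lemma}
\begin{proof}
By the definition of $E^+$,
\[
 hz=h(H-g)-h(L+a)\le h(H-g)-\sum_{j=m-h+1}^{m}X_j+E^+.
\]
Since $z_+=z+(-z)_+$, by Lemma~\ref{lem:first} it remains to show that $h(-z)_+\le E^-$. Suppose $z<0$, and note that $-z\le1$ because $H\ge L$. Every middle job has start $x\le H-1=L+z$. It therefore decreases $\sum_i(L-\ell_i)_+$, where $\ell_i$ are the current loads, by $\min\{L-x,1\}\ge-z$. This sum is $E^-$ before the middle phase and is never negative. Hence $E^-\ge k(-z)\ge h(-z)$.
\end{proof}

We turn to the final phase. Let $\beta_j=Y_j-r^j\ge0$, which is an upper bound on the start of final job $j$. Define
\[
 N(t)=\#\{j\in\{1,\dots,m\}:\beta_j>t\},
 \qquad
 T=\bigl[\max\{L+a,\,H-1\},\ L+1\bigr].
\]
The interval $T$, which may be empty, is the part of the gap that we can use. With $|\cdot|$ denoting the Lebesgue measure of a set, we have
\begin{equation}\label{eq:T}
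 |T|\ge g-(z-a)_+ .
\end{equation}
The next lemma says that, unless the slacks are large, about $k$ of the values $\beta_j$ lie above each level in $T$.

\begin{lemma}\label{lem:count}
We have $\displaystyle\int_T|N(t)-k|\,dt\le S_1+S_2$.
\end{lemma}
\begin{proof}
We bound the negative and positive parts of $N(t)-k$ separately.

Fix $t\in T$. All $k$ middle jobs have start at most $H-1\le t$, and at least $m-N(t)$ final jobs have start at most $t$. All these jobs have size at least $1$. So machine $i$ receives at most $1+n_i(t)$ of them, where $n_i(t)$ is the number of integers $n\ge1$ with $b_i\le t-n$. It follows that $k-N(t)\le\sum_i n_i(t)$. The translates $T-n$ for $n\ge1$ are disjoint subsets of $(-\infty,L]$, and so $\int_T n_i(t)\,dt\le(L-b_i)_+$. Thus
\begin{equation}\label{eq:neg}
 \int_T(k-N(t))_+\,dt\le E^- .
\end{equation}

For the positive part, let $U=\{t\in T:N(t)>k\}$. Define the nondecreasing function $v(x)=x-|U\cap[0,x)|$ for $x\ge0$, and track the quantity
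\[
 \psi=\sum_{i=1}^m v\bigl(\min\{\ell_i,H\}\bigr)
\]
through the final phase. We claim that job $j$ increases $\psi$ by at least $v(H)-v(\beta_j)$. Let the job have start $x$ and size $p$, so that $p\ge1$ and $\beta_j\ge\max\{x,H-p\}$. If $x+p\ge H$, the increase is $v(H)-v(\min\{x,H\})$, and the claim follows. If $x+p<H$, the increase is
\[
 p-|U\cap[x,x+p)|\ \ge\ p-|U\cap[0,H)|\ =\ v(H)-v(H-p)\ \ge\ v(H)-v(\beta_j).
\]
The equality holds because every point of $U$ is at least $H-1\ge H-p$.

Let $c_i\le H$ be the load of machine $i$ after the middle phase, and let $F(t)=\#\{i:c_i>t\}$. The quantity $\psi$ starts at $\sum_i v(c_i)$ and ends at most at $m\,v(H)$. Summing the claim over the $m$ jobs gives $\sum_j v(\beta_j)\ge\sum_i v(c_i)$. By the definition of $v$, this says that
\[
 \int_U\bigl(N(t)-F(t)\bigr)\,dt\le\sum_j\beta_j-\sum_i c_i=S_2 .
\]
At most $k$ loads change in the middle phase, so $F(t)\le k+\#\{i:b_i>t\}$. Since $U\subseteq[L+a,\infty)$, we obtain
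\begin{equation}\label{eq:pos}
 \int_T(N(t)-k)_+\,dt\le S_2+\sum_i(b_i-L-a)_+ .
\end{equation}
Add~\eqref{eq:neg} and~\eqref{eq:pos}, and apply Lemma~\ref{lem:first}.
\end{proof}

We now convert this count into a jump of the makespan near final job $m-k$. The jump is measured by
\[
 J=\sum_{j=m-k-h+1}^{m-k}(Y_{j+h}-Y_j)\ \ge\ 0 .
\]
The point of the proof is that the sequence $\beta_j$ can rise abruptly but can only fall slowly.

\begin{lemma}\label{lem:final}
We have $S_1+S_2+J\ge h|T|-h^2r^m/m$.
\end{lemma}
\begin{proof}
Call a level $t$ \emph{descending} if $\beta_{j+1}\le t<\beta_j$ for some $1\le j<m$.

If $t$ is not descending, the indices with $\beta_j>t$ are exactly the last $N(t)$ indices. An index $j$ in the sum defining $J$ then satisfies $\beta_j\le t<\beta_{j+h}$ precisely when $m-N(t)-h<j\le m-N(t)$. There are $(h-|N(t)-k|)_+$ such indices. Moreover, $Y_{j+h}-Y_j\ge(\beta_{j+h}-\beta_j)_+$, and the right side is the measure of the set of levels with $\beta_j\le t<\beta_{j+h}$. Hence
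\[
 J\ge\int_{t\text{ not descending}}\bigl(h-|N(t)-k|\bigr)_+\,dt .
\]

Now let $t$ be descending, with $\beta_{j+1}\le t<\beta_j$. Any level $t'$ with $N(t')=N(t)$ has the same set of indices above it, so it also lies in $[\beta_{j+1},\beta_j)$. Since $Y_{j+1}\ge Y_j$, this interval has length at most $r^{j+1}-r^j\le r^m/m$, by~\eqref{eq:geom}. For each integer $n$, the descending levels with $N(t)=n$ therefore have measure at most $r^m/m$. Consequently,
\[
 \int_{t\text{ descending}}\bigl(h-|N(t)-k|\bigr)_+\,dt
 \le\frac{r^m}{m}\sum_{n\in\mathbb Z}\bigl(h-|n-k|\bigr)_+=\frac{h^2r^m}{m}.
\]
Together, the two displays give $J+h^2r^m/m\ge\int_T(h-|N(t)-k|)\,dt$. Lemma~\ref{lem:count} finishes the proof.
\end{proof}

\subsection{Adding the Bounds}\label{sec:add}

Let $W_{\ALG}$ be the sum of the schedule's makespans at the checkpoints, weighted as in Section~\ref{sec:input}. Let $W_{\OPT}$ be the corresponding sum of optimal makespans. Their quotient is the ratio of the two expected makespans under $\mathcal D_m$.

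\begin{lemma}\label{lem:total}
For all sufficiently large $m$, every schedule satisfies
\[
 W_{\ALG}\ge\frac54\,ma+mr^m+h\Bigl(\frac g4+0.23\Bigr).
\]
\end{lemma}
\begin{proof}
As $m\to\infty$, the quantity $g-hr^m/m$ tends to $3/10-e/40>0.232$. Take $m$ large enough that it is at least $0.23$. Lemma~\ref{lem:final} and~\eqref{eq:T} then give
\[
 S_1+S_2+J\ge h\bigl(0.23-(z-a)_+\bigr).
\]
We deduce that
\begin{equation}\label{eq:linear}
 S_1+S_2+J\ge h\Bigl(0.23-\frac{z_+}{4}\Bigr).
\end{equation}
Indeed, if $z<0.92$, then $3z/4<0.7\le a$, and so $(z-a)_+\le z_+/4$. If $z\ge0.92$, the right side of~\eqref{eq:linear} is at most $0$, while the left side is nonnegative.

Substituting Lemma~\ref{lem:middle} into~\eqref{eq:linear} yields
\[
 \frac54S_1-\frac14\sum_{j=m-h+1}^mX_j+\frac h4H+S_2+J\ \ge\ h\Bigl(\frac g4+0.23\Bigr).
\]
The left side equals $W_{\ALG}-\frac54ma-mr^m$.
\end{proof}

After division by $m$, the bound in Lemma~\ref{lem:total} tends to
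\[
 \frac78+e+\frac1{40}\Bigl(\frac3{40}+0.23\Bigr)>3.6009 .
\]
On the other hand, Lemma~\ref{lem:opt} and summation of the geometric series show that $W_{\OPT}/m$ tends to
\begin{align*}
 &\frac78\Bigl(1-\frac1e\Bigr)-\frac7{40}\bigl(1-e^{-1/40}\bigr)+\frac1{160}+(e-1)
   +e^{7/10}\bigl(e^{1/40}+e^{-1/40}-2\bigr)\\
 &\qquad<0.55311-0.00432+0.00625+1.71829+0.00126<2.2746 .
\end{align*}
Since $1.583\cdot2.2746<3.6007$, there is an $m_0$ such that $W_{\ALG}\ge1.583\,W_{\OPT}$ for all $m\ge m_0$ and all schedules. We average this inequality over the algorithm's randomness, as in Yao's principle~\cite{Yao77}. It follows that every randomized algorithm has $\EE[\ALG]\ge1.583\,\OPT$ at some checkpoint.

This proves the second statement of Theorem~\ref{thm:main}. As $\rho_m<1.582$, it also proves the first statement for $m\ge m_0$, with $\eps=10^{-3}$.

\subsection{A Fixed Number of Machines}\label{sec:fixed}

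For the remaining values of $m$, we use setting (B) and examine the case of equality in the classical bound, in the spirit of Tich\'y's work on three machines~\cite{Tic04}. We need the three inequalities
\begin{equation}\label{eq:three}
 q-a>\frac{r^{m-2}}{m},
 \qquad
 2q-a>r,
 \qquad
 (\rho-1)(r^{m-2}-a)<q .
\end{equation}
For $m=4$, they read $5/9>4/9$, $13/9>4/3$, and $117/175<8/9$. For $m=5$, they read $19/45>25/64$, $59/45>5/4$, and $0.724\ldots<8/9$. For $m\ge6$, we have $q=1$ and $a=1-3/m$, and the first two follow from $r^{m-2}<e$ and $3/m>1/(m-1)$. Since $(\rho-1)r^m=\rho$, the third simplifies to $\rho(1+1/m)<3$, which is true.

\begin{lemma}\label{lem:fixed}
In setting (B), no distribution over schedules has expected makespan at most $\rho\cdot\OPT$ at every checkpoint.
\end{lemma}
\begin{proof}
Suppose that such a distribution exists. By Lemma~\ref{lem:opt} and Lemma~\ref{lem:classical} in the appendix, we have $S_1=S_2=0$ with probability one, as well as $\EE[X_m]=\rho a$ and $\EE[Y_j]=\rho r^j$ for all $j$.

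Lemma~\ref{lem:first} now gives $b_i\in[L,L+a]$ for all $i$, and $X_m\le L+a$. In particular,
\begin{equation}\label{eq:EL}
 \EE[L]\ge(\rho-1)a .
\end{equation}
Lemma~\ref{lem:slack} gives $Y_m\le H+r^m$. Since $\EE[Y_m]-r^m=\rho\ge\EE[H]$, we must have $Y_m=H+r^m$ with probability one.

Fix a schedule in the support. Call a final job \emph{stacked} if its machine already holds a middle or final job. A stacked job has start at least $L+q$, and any other final job has start at most $L+a$. We claim that some final job $\tau\le m-2$ is stacked, and that all final jobs from $\tau$ onward are flush.

Suppose first that the three middle jobs are on different machines, so that $H\le L+a+q$. Together with the first $m-2$ final jobs, they form a set of $m+1$ jobs. Hence some final job $\tau\le m-2$ is stacked. Then $Y_\tau\ge L+q+r^\tau>H$, and Lemma~\ref{lem:slack} shows that all jobs from $\tau$ onward are flush.

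Suppose instead that one machine holds at least two middle jobs. After the middle phase, its load is at least $L+2q$, and every other load is at most $L+a+q<L+2q$. It is thus the only machine with load $H$. Let $f$ be the number of final jobs with $Y_j=H$. These are the first $f$ jobs, and $f<m$. By Lemma~\ref{lem:slack}, the jobs $f+1,\dots,m$ are flush, and each takes its machine from a load at most $H$ to a load above $H$. So they use distinct machines. By~\eqref{eq:slack}, the other $f$ machines end with load at least $H$, and therefore have load exactly $H$ after job $f$. The machine of job $m$ also has load $H$ at that moment, because the start of job $m$ is $Y_m-r^m=H$. The first $f$ jobs thus raise the number of machines with load $H$ from $1$ to at least $f+1$. Each of them must bring a machine to load $H$, so they are flush too. Finally, job $1$ has start $Y_1-r\ge L+2q-r>L+a$, by~\eqref{eq:three}. It is stacked, and the claim holds with $\tau=1$.

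Now suppose that job $j$ is stacked, where $\tau\le j<m-2$. Job $j+1$ is flush, so by~\eqref{eq:geom} and~\eqref{eq:three} its start is
\[
 Y_{j+1}-r^{j+1}\ge Y_j-r^{j+1}\ge L+q-\frac{r^{j+1}}{m}>L+a .
\]
Hence job $j+1$ is stacked as well. By induction, job $m-2$ is stacked, and $Y_{m-2}\ge L+q+r^{m-2}$. This holds for every schedule in the support. Taking expectations and using~\eqref{eq:EL}, we get
\[
 \rho r^{m-2}\ge(\rho-1)a+q+r^{m-2},
\]
which contradicts the last inequality in~\eqref{eq:three}.
\end{proof}

For fixed $m$ there are finitely many schedules, so the distributions over them form a compact set. The largest ratio $\EE[\ALG]/\OPT$ over the checkpoints is a continuous function on this set. By Lemma~\ref{lem:fixed}, its minimum is $\rho_m+\eps_m$ for some $\eps_m>0$. Theorem~\ref{thm:main} follows by taking $\eps$ to be the smallest of $10^{-3}$ and the numbers $\eps_m$ for $4\le m<m_0$.

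\section*{AI Usage}
The construction, the proofs, and the text were produced by an AI model, Claude. The proofs do not rely on a computer search, and they have not been formally verified.

\appendix
\section{The Geometric Bound}\label{app:geom}

For completeness, we derive the bound of~\cite{CVW94,Sga97} from our potential, together with the equality conditions used in Section~\ref{sec:fixed}.

\begin{lemma}\label{lem:classical}
Suppose that a random schedule satisfies $\EE[Z_j]\le c\,p_j$ for every job $j$ of a geometric run. Then $c\ge\rho$. If $c=\rho$, then the run has slack zero with probability one, and $\EE[Z_j]=\rho p_j$ for every $j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:slack} and~\eqref{eq:geom},
\[
 0\le\EE[S]=\sum_{j=1}^m\bigl(\EE[Z_j]-\rho p_j\bigr)\le(c-\rho)\sum_{j=1}^m p_j .
\]
Hence $c\ge\rho$. If $c=\rho$, the terms of the middle sum are nonpositive and add up to $0$, so each of them is $0$. The nonnegative variable $S$ then has mean $0$ and vanishes with probability one.
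\end{proof}

\end{document}
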